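\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ycal}{\mathcal{Y}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\exact}{exact}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{A Tight Sampling Theorem for the\\ Approximate Existential Theory of the Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deligkas, Fearnley, Melissourgos and Spirakis gave a sampling theorem for systems of polynomial constraints over convex hulls. It bounds the $k$ for which a satisfiable system has a $k$-uniform approximate solution. We determine the best such $k$, up to an absolute constant, in all parameters at once. For $m\ge2$ normalized tensor constraints of degree $d$ in each of $n$ probability vectors, and tolerance $\eps$, it is
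\[
\Theta\left(\frac{n\,d(d-1)}{\eps}+\frac{d\,\ln(1+\eps\sqrt m)}{\eps^2}\right).
\]
This answers in the negative their question of whether $k$ can be logarithmic in $n$ and $d$. The upper bound rests on an extension of Spencer's discrepancy theorem to multilinear polynomials of unbounded degree. For polynomials of degree $D$ that only have bounded range, we reduce the dependence of $k$ on the degree from $D^{O(D)}$ to the optimal $D^3$.
\end{abstract}

\section{Introduction}

\subsection{Sampling techniques}

A point of $\conv(c_1,\dots,c_l)$ is \emph{$k$-uniform} if it is the average of $k$ of the vectors $c_a$, with repetitions allowed. A problem that is known to have a $k$-uniform approximate solution can be solved by testing at most $l^k$ candidates. Alth\"ofer~\cite{A94} and Lipton, Markakis and Mehta~\cite{LMM} obtained such solutions for two-player games by sampling from an exact equilibrium. Babichenko, Barman and Peretz~\cite{BBP} showed that $k=O(\ln(nl/\eps)/\eps^2)$ suffices for games with $n$ players and $l$ actions.

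Independent sampling is not always the best method. For $m$ bounded \emph{linear} functions on one convex hull, Dadush et al.~\cite{DNTT} and Reis and Rothvoss~\cite{RR} obtained smaller errors from Spencer's theorem~\cite{S85}. Arieli and Babichenko~\cite{AB} related the grid size needed in certain games to the Beck--Fiala conjecture.

\subsection{Polynomial constraints}

Deligkas, Fearnley, Melissourgos and Spirakis~\cite{DFMS} carried the sampling method over to the existential theory of the reals. Suppose that a formula has $n$ vector variables and $m$ constraints, and that each constraint is a sum of $t$ tensor polynomials with entries bounded by $\alpha$ and degree at most $d$ in each variable. On simplices, and for $\alpha\ge1$, their main theorem gives
\begin{equation}\label{eq:old}
k=O\left(\alpha^6t^5n^6d^6\ln(2\alpha dnm)/\eps^5\right).
\end{equation}
Their main open problem is whether the dependence on $n$ and $d$ can be made logarithmic.

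Recently, Bernasconi, Castiglioni, Celli and Farina~\cite{BCCF} proved $k=D^{O(D)}\ln(2m)/\eps^2$ for polynomials of total degree $D$ and bounded range on a simplex. This improves \eqref{eq:old} in $\eps$ and is much weaker in the degree. They also treat polytopes with exponentially many vertices, which we do not. For a single inequality of fixed degree, $k=O(1/\eps)$ was shown by de Klerk, Laurent and Parrilo~\cite{KLP}.

\subsection{Our contribution}

Our main theorem (Theorem~\ref{thm:main}) replaces \eqref{eq:old}, for $\eps\le\alpha t$, by
\[
k=O\left(\frac{\alpha t\,n\,d(d-1)}{\eps}+\frac{\alpha^2t^2d}{\eps^2}\,\ln\Big(1+\frac{\eps\sqrt m}{\alpha t}\Big)\right),
\]
and gives a matching lower bound. So $k$ does not depend on $n$ when $d=1$, and it must grow linearly in $n$ as soon as $d\ge2$. For a fixed number of constraints the rate is $1/\eps$.

Theorem~\ref{thm:range} treats polynomials of bounded range. It gives $k=O(D^3\ln(1+\eps\sqrt m)/\eps^2)$, which improves on the bound of~\cite{BCCF} in the degree and also in $m$ and $\eps$. The exponent $3$ cannot be lowered.

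With $\ln(2m)$ in place of $\ln(1+\eps\sqrt m)$, our main upper bound can be obtained from independent sampling and Hoeffding's method for $U$-statistics~\cite{H63}. The sharp bound needs a new rounding theorem (Theorem~\ref{thm:signs}). We run a constrained Brownian motion of the kind used in discrepancy theory~\cite{B10,LM,BG,B19} to control the linear parts of the constraints. The constraints on the motion make its coordinates correlated, and so they bias the nonlinear parts. The main work is to bound this bias independently of the degree and of the number of variables.

\section{The Constrained Approximate Theory}

We follow the definitions of~\cite{DFMS}. An \emph{$\eps$-ETR formula} $F$ is built with $\land$ and $\lor$ from $m$ constraints of the forms $f_i\le\eps$, $f_i<\eps$, $f_i\ge-\eps$ and $f_i>-\eps$, where the $f_i$ are polynomials. The formula $\exact(F)$ is obtained by replacing $\eps$ with $0$. If $x^*$ satisfies $\exact(F)$ and $|f_i(x')-f_i(x^*)|\le\eps$ for all $i$, then $x'$ satisfies $F$.

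The variables $x_1,\dots,x_n$ are vectors, and they range over
\[
\ycal=Y_1\times\dots\times Y_n,\qquad Y_j=\conv(c_{j,1},\dots,c_{j,l}).
\]
A point of $\ycal$ is $k$-uniform if every $x_j$ is. Variables that are constrained jointly by one convex hull are treated as a single variable. Let $\Delta_l$ be the simplex of distributions on $l$ \emph{symbols}, with vertices $\mathbf e_1,\dots,\mathbf e_l$. For $z\in(\Delta_l)^n$, let $x(z)\in\ycal$ be the point with $x_j=\sum_az_j(a)c_{j,a}$.

Throughout, $C,C',C_0,C_1$ are absolute constants, and $\lesssim$ hides an absolute constant.

\section{Approximating Constrained $\eps$-ETR}

\subsection{Polynomial classes}

A \emph{simple tensor multivariate} (STM) polynomial is a constant plus a tensor applied to several copies of each variable. A \emph{tensor multivariate} (TMV) polynomial of length $t$ is a sum of $t$ STM polynomials. The following definition records all that we need about them.

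\begin{definition}
Let $\mathbf d=(d_1,\dots,d_n)$ be positive integers. A function $f$ on $\ycal$ has \emph{type $(\mathbf d,R)$} if there are a constant $a_0$ and a tensor $B$ with entries in $[-R,R]$ such that
\[
f(x(z))=a_0+\E\,B(Z)\qquad\text{for all }z\in(\Delta_l)^n,
\]
where $Z$ consists of $d_j$ draws from $z_j$ for each $j$, all independent.
\end{definition}

\begin{lemma}\label{lem:type}
Let $f$ be a TMV polynomial of length $t$ with entries bounded by $\alpha$. Suppose that each summand has degree at most $d$ in each variable and total degree at most $D$. Let $\gamma_1\ge1$ bound the $\ell_1$ norm of each variable on the domain, and put $R=\alpha t\gamma_1^D$. On a product of hulls, $f$ has type $((d,\dots,d),R)$. On a joint hull, viewed as the domain of one variable, $f$ has type $(D,R)$.
\end{lemma}

\begin{proof}
In each summand, replace the different copies of the variables by different independent random vertices. On a joint hull, use the relevant block of each vertex. By multilinearity, the expectation is the value of the summand. Apart from its constant, each summand is now at most $\alpha\gamma_1^D$ in absolute value.
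\end{proof}

\begin{remark}
The main theorem of~\cite{DFMS} is stated with the $\ell_\infty$ norm $\gamma$ of the vertices. On simplices $\gamma=\gamma_1=1$. In general, no bound in terms of $\gamma$ can be independent of the dimension $p$. Take $c_1=0$ and $c_2=(1,\dots,1)\in\reals^p$, with the two inequalities that express $\sum_ix(i)=1/2$, and $\eps=1/4$. At a $k$-uniform point the sum is a multiple of $p/k$, so $k>p$ is necessary. This is why we use $\gamma_1$, and why we quoted \eqref{eq:old} for simplices.
\end{remark}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $0<\eps\le R$. Put $\delta=\eps/R$, $d=\max_jd_j$, $\Lambda=\sum_jd_j(d_j-1)$, and
\[
K=\frac{\Lambda}{\delta}+\frac{d\,\ln(1+\delta\sqrt m)}{\delta^2}.
\]
\begin{enumerate}
\item[(i)] Let $f_1,\dots,f_m$ have type $(\mathbf d,R)$. For every $x^*\in\ycal$ and every integer $k\ge CK$ there is a $k$-uniform $x'\in\ycal$ with $|f_i(x')-f_i(x^*)|\le\eps$ for all $i$. Hence, if $F$ is a formula over these functions and $\exact(F)$ has a solution in $\ycal$, then $F$ has a $k$-uniform solution.
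\item[(ii)] For all $n$ and $\mathbf d$, all $m\ge2$ and all $\delta\le1/32$, there is a conjunction $F$ of $m$ STM constraints on a product of simplices, with degrees $\mathbf d$ and entries in $[-R,R]$, such that $\exact(F)$ has a solution and $F$ has no $k$-uniform solution for any $k\le K/C$.
\end{enumerate}
\end{theorem}

The case $m=1$ is settled in Section~\ref{sec:example}.

\subsubsection*{Consequences of the main theorem}

\begin{corollary}\label{cor:tmv}
Consider $m$ TMV constraints as in Lemma~\ref{lem:type}, and let $\delta=\eps/(\alpha t\gamma_1^D)\le1$. If $\exact(F)$ has a solution, then $F$ has a $k$-uniform solution with
\begin{align*}
k&=O\left(nd(d-1)/\delta+d\ln(1+\delta\sqrt m)/\delta^2\right)&&\text{on a product of hulls,}\\
k&=O\left(D(D-1)/\delta+D\ln(1+\delta\sqrt m)/\delta^2\right)&&\text{on a joint hull.}
\end{align*}
For $D=nd$, $m\ge2$ and $\delta\le1/32$, both bounds are tight.
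\end{corollary}

\begin{proof}
The upper bounds follow from Lemma~\ref{lem:type} and part (i). For tightness, take the instance of part (ii) with $R=1$. Multiply the vertices by $\gamma_1$ and the entries by $\alpha$, rescale the constants, and sum $t$ copies of each polynomial. For a joint hull, start from the instance with one variable of degree $nd$ and use the vertices $(\mathbf e_a,\dots,\mathbf e_a)$.
\end{proof}

\subsection{A theorem for polynomials of bounded range}

The next theorem makes no assumption on coefficients or on the norms of the vertices.

\begin{theorem}\label{thm:range}
Let $f_1,\dots,f_m$ be polynomials of total degree at most $D$, each satisfying $\max f_i-\min f_i\le R$ on $\conv(c_1,\dots,c_l)$. Let $\delta=\eps/R\le1$. The conclusion of Theorem~\ref{thm:main}(i) holds for every integer
\[
k\ge CD^3\ln(1+\delta\sqrt m)/\delta^2 .
\]
For $D\ge4$ and $\delta\le1/C$, a single inequality can require $k\ge D^3/(C\delta)$.
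\end{theorem}

\section{The Proof of the Main Theorem}

We begin with a single inequality, which explains the term $\Lambda/\delta$. We then prove the rounding theorem for multilinear polynomials. We use it to turn a $2k$-uniform point into a $k$-uniform one, and repeating this step gives part (i). The last two subsections prove part (ii) and Theorem~\ref{thm:range}.

By scaling, we assume that $R=1$, so $\eps=\delta$. We regard the $f_i$ as functions of $z$. In the upper bounds we also assume that $a_0=0$.

\subsection{Example: a single inequality}\label{sec:example}

Draw $k$ independent samples from each $z_j^*$, and let $\hat z$ be the tuple of empirical distributions. To evaluate $f(\hat z)$, we choose $d_j$ of the $k$ samples of variable $j$, with replacement. Some sample is chosen twice with probability at most $\Lambda/(2k)$. Conditioned on there being no repetition, the chosen samples are independent draws from $z^*$. So $|\E f(\hat z)-f(z^*)|\le\Lambda/k$, as in the Bernstein polynomial argument of~\cite{KLP}. Thus any integer $k\ge\max(1,\Lambda/\delta)$ suffices for one inequality. This is tight.

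\begin{lemma}\label{lem:birthday}
For $\delta\le1/4$ there is a satisfiable STM inequality with no $k$-uniform $\delta$-approximate solution for any $k\le\Lambda/(8\delta)$.
\end{lemma}

\begin{proof}
Let $B(Z)=1$ if two draws from the same $z_j$ coincide, and let $B(Z)=0$ otherwise. The constraint is $\E B(Z)\le\delta$. For large $l$ it holds at the uniform distributions.

A $k$-uniform $z_j$ is supported on at most $k$ symbols. By Maclaurin's inequality, its $d_j$ draws are distinct with probability at most $d_j!\binom{k}{d_j}k^{-d_j}\le\exp(-d_j(d_j-1)/(2k))$. So $\E B(Z)\ge1-\exp(-\Lambda/(2k))\ge1-\exp(-4\delta)>2\delta$.
\end{proof}

\subsection{Rounding multilinear polynomials}

For a multilinear polynomial $h$ on $[-1,1]^M$, write $h(y)=\sum_S\hat h(S)\prod_{e\in S}y_e$.

\begin{definition}
Let $0<\rho\le1$. We call $h$ \emph{$\rho$-spread} if $h=\E h_T$ for a random pair $(T,h_T)$, taking finitely many values, with the following properties. The polynomial $h_T$ is multilinear in the coordinates of $T\subseteq[M]$, and $|h_T|\le1$ on the cube. Moreover, $\Pr[S\subseteq T]\le\rho^{|S|}$ for every $S$.
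\end{definition}

\begin{theorem}\label{thm:signs}
If $h_1,\dots,h_m$ are $\rho$-spread, then some $y\in\{-1,1\}^M$ satisfies
\[
|h_i(y)-h_i(0)|\lesssim\sqrt{\rho\ln(1+m\rho)}\qquad\text{for all }i.
\]
\end{theorem}

When $T$ is a uniformly random singleton and $\rho=1/M$, this is Spencer's theorem.

\begin{lemma}\label{lem:spread}
Let $h$ be $\rho$-spread. Then:
\begin{enumerate}
\item[(a)] $\sum_S\rho^{-|S|}\hat h(S)^2\le1$;
\item[(b)] $|\hat h(\{e\})|\le\rho$ and $\sum_{e'\ne e}\hat h(\{e,e'\})^2\le\rho^3$ for every $e$;
\item[(c)] $\E\exp(\lambda(h(y)-h(0)))\le\exp(\lambda^2\rho/2)$ for uniform $y\in\{-1,1\}^M$ and all real $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\hat h_T(S)=0$ unless $S\subseteq T$. So Cauchy--Schwarz gives $\hat h(S)^2\le\rho^{|S|}\,\E\hat h_T(S)^2$, and (a) follows from Parseval's identity. For (b), use also that $\sum_{S\ni e}\hat h_T(S)^2\le\mathbf 1[e\in T]$.

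Part (c) is a tail bound for read-$k$ families, as in~\cite{GLSS}. We use Finner's inequality~\cite{F92}. It states that $\E\prod_sG_s^{w_s}\le\prod_s(\E G_s)^{w_s}$ under a product measure, provided that each $G_s\ge0$ depends only on the coordinates in a set $T_s$, that $w_s\ge0$, and that $\sum_{s:e\in T_s}w_s\le1$ for all $e$. Let $s$ run over the values of $(T,h_T)$. Let $w_s$ be the probability of that value divided by $\rho$, and let $G_s=\exp(\lambda\rho(h_T(y)-h_T(0)))$. Hoeffding's lemma gives $\E G_s\le\exp(\lambda^2\rho^2/2)$, and $\sum_sw_s=1/\rho$.
\end{proof}

Put $r=\min(m,\lceil1/\rho\rceil)$. Then $\rho r\le2$, and checking the two possible values of $r$ gives
\begin{equation}\label{eq:target}
\rho\sqrt{r\ln(2m/r)}\lesssim\sqrt{\rho\ln(1+m\rho)}.
\end{equation}
If $m>r^2$, then $m\rho\ge\sqrt m$. In that case (c) and a union bound give signs with error $\sqrt{2\rho\ln(4m)}$, which proves Theorem~\ref{thm:signs}. The theorem is also trivial when $\rho$ is bounded below by a constant, since the error is at most $2$. So we assume from now on that $m\le r^2$ and that $\rho$ is smaller than a suitable absolute constant.

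\subsubsection*{The walk}

We use the following result of Cohen et al.

\begin{lemma}[{\cite[Lemma 1]{CLM}}]\label{lem:reweight}
For every real matrix $A$ with $s$ columns there is a diagonal matrix $\Gamma$ with the following properties. Its diagonal entries lie in $[0,1]$, and at most $2s$ of them differ from $1$. The orthogonal projection onto the column space of $\Gamma A$ has all diagonal entries at most $1/2$.
\end{lemma}

We define a continuous martingale $y=y(t)$ in the cube, with $y(0)=0$. In this subsection $t$ denotes time. A coordinate $e$ is \emph{alive} while $|y_e|<1$. Let $\ell_i=(\hat h_i(\{e\}))_e$. Put
\[
s_j=2^{-j}r,\qquad \zeta_j=\ln(80\cdot4^jm/r),\qquad b_j=16\rho\big(\sqrt{s_j\zeta_j}+\zeta_j\big),
\]
and let $J$ be the first index with $s_J<1/2$.

The walk has stages $j=0,\dots,J$. Stage $j$ starts at a time $t_j$ and lasts while more than $2s_j$ coordinates are alive; it may be empty. At its start no index $i\in[m]$ is \emph{blocked}. An index becomes blocked for the rest of the stage when $|\ell_i\cdot(y(t)-y(t_j))|$ reaches $b_j$. If more than $s_j$ indices reach this threshold, we block only the first $\lfloor s_j\rfloor$, continue the walk, and say that the stage \emph{fails}. There is one exception: if $r=m$, then all indices are blocked throughout stage $0$.

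Apply Lemma~\ref{lem:reweight} to the matrix whose columns are the blocked $\ell_i$, restricted to the alive coordinates. Extend $\Gamma$ by zero to the other coordinates. Let $P$ be the projection onto the span of the vectors $\Gamma\ell_i$ with $i$ blocked. The walk is
\[
dy=\Gamma(I-P)\,d\xi,
\]
where $\xi$ is a standard Brownian motion. The matrices are recomputed only when the alive set or the blocked set changes. A blocked form $\ell_i\cdot y$ stays constant.

Put $u_e=\Gamma_{ee}^2$, and let $\Sigma=\Gamma(I-P)\Gamma$ be the covariance rate. At all times,
\begin{gather}
0\preceq\Sigma\preceq\diag(u),\qquad \Sigma_{ee}\ge u_e/2,\qquad \Sigma_{ee'}=-\sqrt{u_eu_{e'}}\,P_{ee'}\quad(e\ne e'),\label{eq:cov}\\
\textstyle\sum_{e'}P_{ee'}^2=P_{ee},\qquad \tr P\le r,\qquad \#\{e\text{ alive}:u_e\ne1\}\le2r.\label{eq:proj}
\end{gather}
During each stage some alive coordinate has $u_e=1$, and so it moves at rate at least $1/2$. The matrices change a bounded number of times. Hence the walk reaches a vertex $y(\infty)$ in finite time almost surely. After that we set $\Gamma=P=0$.

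We will use It\^o's formula and the Burkholder--Davis--Gundy (BDG) inequality~\cite{RY}. The latter states that $\|\sup_t|N_t|\|_{L^q}\le C_q\|\langle N\rangle_\infty\|_{L^{q/2}}^{1/2}$ for a continuous local martingale $N$ with $N_0=0$.

\subsubsection*{Clocks}

The duration of the walk depends on $M$, so we measure time separately for each coordinate. Define
\[
\tau_e(t)=\int_0^tu_e,\qquad \beta=\frac1{400},\qquad\eta=\frac\beta4,\qquad \kappa(t)=\sum_eu_eP_{ee}\exp(-\eta\tau_e(t)).
\]

\begin{lemma}\label{lem:clock}
\begin{enumerate}
\item[(a)] For $0<c\le1/16$, the process $\omega_e=\exp(c\tau_e-y_e^2/4)$ has nonpositive drift and martingale part $-\frac12\int y_e\omega_e\,dy_e$. In particular, $\E\exp(\tau_e(\infty)/16)\le2$.
\item[(b)] On every path, $\int_0^\infty\kappa\,dt\le C_0r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The drift is $\omega_e(cu_e-\Sigma_{ee}/4+y_e^2\Sigma_{ee}/8)\le\omega_eu_e(c-1/16)$. Hence $\E\omega_e(\infty)\le1$.

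(b) By \eqref{eq:proj}, the sum of $t-\tau_e(t)$ over the coordinates alive at time $t$ is at most $2rt$. So, for $t>0$, at most $4r$ of them have $\tau_e(t)\le t/2$.

Fix an integer $q\ge1$, and consider the part of $\int\sum_eu_eP_{ee}\,dt$ that comes from pairs $(e,t)$ with $q-1\le\tau_e(t)<q$. Times $t\le2q$ contribute at most $2qr$. A coordinate that contributes later is alive at time $2q$ and has $\tau_e(2q)<q$. There are at most $4r$ such coordinates, and each contributes at most $1$. Therefore $\int\kappa\,dt\le r\sum_{q\ge1}(2q+4)\exp(-\eta(q-1))$.
\end{proof}

Write $h_i(y)-h_i(0)=\ell_i\cdot y+\frac12y^{\mathsf T}Q_iy+H_i(y)$. Here $Q_i$ is symmetric with zero diagonal, and $H_i$ collects the terms of degree at least $3$. We bound the three parts in turn.

\subsubsection*{The linear terms}

The supermartingale in the next proof follows Bansal~\cite{B19}.

\begin{lemma}\label{lem:linear}
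With probability at least $0.9$, we have $|\ell_i\cdot y(\infty)|\lesssim\rho\sqrt{r\ln(2m/r)}$ for all $i$.
\end{lemma}

\begin{proof}
Fix a stage $j$ other than the exceptional one, condition on its start, and fix $\ell=\ell_i$. Then $\sum_e\ell_e^2(1-y_e(t_j)^2)\le4\rho^2s_j$. For $j\ge1$ this holds because $|\ell_e|\le\rho$ and at most $4s_j$ coordinates are alive. For $j=0$ it holds because $\|\ell\|_2^2\le\rho\le\rho^2r$.

For $|\lambda|\le1/(8\rho)$, consider the process
\[
\exp\Big(\lambda\,\ell\cdot(y(t)-y(t_j))+4\lambda^2\sum_e\ell_e^2(1-y_e(t)^2)\Big).
\]
By \eqref{eq:cov}, its drift divided by its value is at most $\lambda^2\sum_e\ell_e^2u_e\big(-2+\frac12(1+8|\lambda|\rho)^2\big)\le0$. Take $\lambda=\pm\min(1,\sqrt{\zeta_j/s_j})/(8\rho)$. The initial value is at most $\exp(\zeta_j)$, and $|\lambda|b_j\ge2\zeta_j$. By the maximal inequality, index $i$ reaches its threshold with probability at most $2\exp(-\zeta_j)$.

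The expected number of indices that reach the threshold is thus at most $2^{-j}s_j/40$. So stage $j$ fails with probability at most $2^{-j}/40$. If no stage fails, then
\[
|\ell_i\cdot y(\infty)|\le\sum_{j\le J}b_j\lesssim\rho\sqrt{r\ln(2m/r)}+\rho\ln^2(2r),
\]
where we used $J\le2+\log_2r$ and $m\le r^2$. Finally, $\ln^2(2r)\lesssim\sqrt r$.
\end{proof}

\subsubsection*{The quadratic terms}

\begin{lemma}\label{lem:quadratic}
With probability at least $0.9$, we have $|y(\infty)^{\mathsf T}Q_i\,y(\infty)|\lesssim\rho\sqrt r$ for all $i$.
\end{lemma}

\begin{proof}
Fix $Q=Q_i$ and put $q_e^2=\sum_{e'}Q_{ee'}^2$. Lemma~\ref{lem:spread} gives $\sum_eq_e^2\le2\rho^2$ and $q_e^2\le\rho^3$. Write $\bar\tau_e=\tau_e(\infty)$. By It\^o's formula,
\[
y(\infty)^{\mathsf T}Q\,y(\infty)=2N+\int_0^\infty\tr(Q\Sigma)\,dt,\qquad N=\int_0^\infty Qy\cdot dy .
\]

For a fixed vector $a$, the quadratic variation of $a\cdot y$ is at most $\sum_ea_e^2\bar\tau_e$. So BDG and Lemma~\ref{lem:clock}(a) give $\|\sup_t|a\cdot y|\|_{L^{16}}\lesssim\|a\|_2$. The quadratic variation of $N$ is at most $\sum_e\bar\tau_e\sup_t(Qy)_e^2$. By the Minkowski and Cauchy--Schwarz inequalities, its $L^4$ norm is $\lesssim\sum_eq_e^2$. Hence $\|N\|_{L^8}\lesssim\rho$.

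For the drift, Cauchy--Schwarz with \eqref{eq:cov}, \eqref{eq:proj} and Lemma~\ref{lem:clock}(b) gives
\begin{align*}
\Big(\int\tr(Q\Sigma)\,dt\Big)^2&\le\int\sum_{e,e'}Q_{ee'}^2u_e\exp(\eta\tau_{e'})\,dt\cdot\int\sum_{e,e'}P_{ee'}^2u_{e'}\exp(-\eta\tau_{e'})\,dt\\
&\le C_0r\sum_{e,e'}Q_{ee'}^2\,\bar\tau_e\exp(\eta\bar\tau_{e'})\ \lesssim\ r\sum_eq_e^2\exp(2\eta\bar\tau_e).
\end{align*}
Now use Lemma~\ref{lem:clock}(a) with $c=2\eta$. The last sum is at most $2(2\rho^2+N')$, where $N'=-\frac12\sum_eq_e^2\int y_e\omega_e\,dy_e$. The quadratic variation of $N'$ is $\lesssim\sum_eq_e^4\exp(4\eta\bar\tau_e)$. Since $16\eta\le1/16$, its $L^4$ norm is $\lesssim\sum_eq_e^4\le2\rho^5$. Hence $\|N'\|_{L^8}\lesssim\rho^{5/2}$.

Apply Markov's inequality and a union bound over the $m\le r^2$ indices. With probability at least $0.9$, every index has $|N|\lesssim\rho r^{1/4}$ and $|N'|\lesssim\rho^{5/2}r^{1/4}\lesssim\rho^2$. The lemma follows.
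\end{proof}

\subsubsection*{The terms of higher degree}

Here we follow all derivatives of the polynomial with one potential function. Derivatives of order $q$ get a weight of about $\theta^q$. Letting $\theta$ decrease slowly pays for the correlations between coordinates.

\begin{lemma}\label{lem:high}
There is $C_1$ such that, with $\theta_0=C_1\sqrt r$, every multilinear $H$ satisfies
\[
\|H(y(\infty))\|_{L^8}^2\le2\sum_S\theta_0^{|S|}\hat H(S)^2 .
\]
\end{lemma}

\begin{proof}
Define $\theta(t)>0$ by $\theta(t)^2=\theta_0^2-\frac4\beta\int_0^t\kappa$. By Lemma~\ref{lem:clock}(b), we can choose $C_1$ so that $\theta\ge\theta_0/2\ge\beta^{-2}$ always holds. Put
\[
w_e=\exp(\eta\tau_e-\beta y_e^2),\qquad v_S=\theta^{(|S|+1)/2}\Big(\prod_{e\in S}w_e\Big)\partial_SH(y),\qquad u(S)=\sum_{e\in S}u_e,
\]
\[
\Phi=\sum_Sv_S^2,\qquad\Phi_1=\sum_S(|S|+1)v_S^2,\qquad\Psi=\sum_Su(S)v_S^2 .
\]
We show that $\Phi^4$ has nonpositive drift.

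Write $\langle a,b\rangle_\Sigma=a^{\mathsf T}\Sigma b$, and let $\|\cdot\|_\Sigma$ be the associated seminorm. Define the vectors
\[
A_S=\big(-2\beta y_e\mathbf 1[e\in S]\big)_e,\qquad G_S=\Big(\frac{v_{S\cup\{e\}}}{\sqrt\theta\,w_e}\mathbf 1[e\notin S]\Big)_e .
\]
The polynomial $\partial_SH$ is multilinear and does not depend on the coordinates in $S$. So It\^o's formula gives $dv_S=(v_SA_S+G_S)\cdot dy+\mu_S\,dt$, with
\begin{align*}
\mu_S={}&v_S\Big(\frac{|S|+1}2\cdot\frac{\dot\theta}\theta+\eta u(S)-\beta\sum_{e\in S}\Sigma_{ee}+\frac12\|A_S\|_\Sigma^2\Big)+\langle A_S,G_S\rangle_\Sigma\\
&+\frac1{2\theta}\sum_{\substack{e,e'\notin S\\e\ne e'}}\frac{\Sigma_{ee'}}{w_ew_{e'}}\,v_{S\cup\{e,e'\}} .
\end{align*}
By \eqref{eq:cov} and $w_e\ge\exp(-\beta)$,
\[
X:=\sum_S\big(v_S^2\|A_S\|_\Sigma^2+\|G_S\|_\Sigma^2\big)\le(4\beta^2+2/\theta)\Psi\le6\beta^2\Psi .
\]

Let $W$ be the contribution of the last term of $\mu_S$ to $2\sum_Sv_S\mu_S$. Then
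\[
|W|\le\frac1\theta\sum_S\sum_{\substack{e,e'\notin S\\e\ne e'}}\left(\sqrt{|S|+1}\,|v_S|\frac{\sqrt{u_{e'}}\,|P_{ee'}|}{w_ew_{e'}}\right)\left(\frac{\sqrt{u_e}\,|v_{S\cup\{e,e'\}}|}{\sqrt{|S|+1}}\right).
\]
The squares of the first factors sum to at most $2\kappa\Phi_1$. This follows from \eqref{eq:proj} and $(w_ew_{e'})^{-2}\le2\exp(-\eta\tau_{e'})$. The squares of the second factors sum to at most $\Psi$. Indeed, for a fixed set $S'=S\cup\{e,e'\}$, the sum of $u_e$ over the ordered pairs $(e,e')$ is $(|S'|-1)u(S')=(|S|+1)u(S')$. Hence
\[
|W|\le\frac{\sqrt{2\kappa\Phi_1\Psi}}\theta\le\frac\beta4\Psi+\frac{2\kappa}{\beta\theta^2}\Phi_1=\frac\beta4\Psi-\frac{\dot\theta}\theta\Phi_1 .
\]

By Cauchy--Schwarz, the quadratic variation of $\Phi$ grows at rate at most $4\Phi\sum_S\|v_SA_S+G_S\|_\Sigma^2$. So the drift of $\Phi^4$ is at most $4\Phi^3$ times
\begin{align*}
2\sum_Sv_S\mu_S+7\sum_S\|v_SA_S+G_S\|_\Sigma^2&\le\frac{\dot\theta}\theta\Phi_1+(2\eta-\beta)\Psi+2X+W+14X\\
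&\le\Big(-\frac\beta4+96\beta^2\Big)\Psi\le0 .
\end{align*}
Thus $\Phi^4$ is a nonnegative local supermartingale, and $\E\Phi(\infty)^4\le\Phi(0)^4$. To finish, note that $\Phi(0)=\theta_0\sum_S\theta_0^{|S|}\hat H(S)^2$ and $\Phi(\infty)\ge v_\emptyset(\infty)^2\ge\frac{\theta_0}2H(y(\infty))^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
Since $\rho$ is small, $\theta_0\rho\le C_1\sqrt{2\rho}\le1$. Lemmas~\ref{lem:high} and~\ref{lem:spread}(a) give $\|H_i(y(\infty))\|_{L^8}^2\le2(\theta_0\rho)^3$. So, with probability at least $0.9$, every $i$ satisfies
\[
|H_i(y(\infty))|\lesssim m^{1/8}(\rho\sqrt r)^{3/2}\le\rho\sqrt r\cdot\sqrt{\rho r}\lesssim\rho\sqrt r .
\]
With positive probability, this event and the events of Lemmas~\ref{lem:linear} and~\ref{lem:quadratic} all occur. The theorem follows from \eqref{eq:target}.
\end{proof}

\subsection{Constraints of arbitrary degree}

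Repeated halving is the classical way to pass from signs to rounding~\cite{LSV}, and it is used for linear functions in~\cite{DNTT,RR}. We combine it with sampling without replacement, which makes the constraints multilinear.

\begin{lemma}\label{lem:halve}
Let $k\ge d$, and let $z$ be $2k$-uniform. There is a $k$-uniform $z'$ such that, for all $i$,
\[
|f_i(z')-f_i(z)|\le\frac{2\Lambda}k+C\sqrt{\frac dk\ln\Big(1+\frac{md}k\Big)} .
\]
\end{lemma}

\begin{proof}
Write each $z_j$ as the uniform distribution on a list of $2k$ symbols, and split the list into $k$ pairs. For a pair $e$ with symbols $a$ and $a'$, let
\[
\nu_e(y)=\tfrac{1+y_e}2\,\mathbf e_a+\tfrac{1-y_e}2\,\mathbf e_{a'},\qquad y\in[-1,1]^{nk}.
\]
Let $z_j^y$ be the average of $\nu_e(y)$ over the $k$ pairs of variable $j$. Then $z^0=z$, and $z^y$ is $k$-uniform whenever $y$ is a sign vector.

A draw from $z_j^y$ can be made by choosing a pair $e$ uniformly and then drawing from $\nu_e(y)$. Let $B_i$ be the tensor of $f_i$. Define $h_i(y)$ to be the expectation of $B_i(Z)$ conditioned on all chosen pairs being distinct. The conditioning event fails with probability at most $\Lambda/(2k)$, so
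\begin{equation}\label{eq:bias}
|h_i(y)-f_i(z^y)|\le\Lambda/k\qquad\text{for all }y\in[-1,1]^{nk}.
\end{equation}

Let $T$ be the set of chosen pairs. Given the choices, the expectation of $B_i(Z)$ is multilinear in $(y_e)_{e\in T}$ and bounded by $1$. The set $T$ is a union of independent uniform $d_j$-subsets of sets of size $k$, so $\Pr[S\subseteq T]\le(d/k)^{|S|}$. Thus each $h_i$ is $(d/k)$-spread. Take $y$ from Theorem~\ref{thm:signs}, put $z'=z^y$, and apply \eqref{eq:bias} at $y$ and at $0$.
\end{proof}

\subsection{Completing the upper bound}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $k\ge CK$, and note that $k\ge d$ if $C\ge2$. Write $x^*=x(z^*)$. By continuity, for large $N$ there is a $2^Nk$-uniform point at which every $f_i$ is within $\delta/2$ of $f_i(z^*)$. Apply Lemma~\ref{lem:halve} $N$ times, ending at a $k$-uniform point.

Put $\rho=d/k$. The step that produces a $2^qk$-uniform point has error at most $2^{1-q}\Lambda/k+C'2^{-q/2}\sqrt{\rho\ln(1+m\rho)}$. So the total error of these steps is
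\[
\lesssim\Lambda/k+\sqrt{\rho\ln(1+m\rho)} .
\]
We have $\Lambda/k\le\delta/C$. With $\sigma=\delta\sqrt m$, we also have $\rho\le\delta^2/(C\ln(1+\sigma))$. Hence $m\rho\le\sigma^2/\ln(1+\sigma)\le\sigma(1+\sigma)$, and so $\ln(1+m\rho)\le2\ln(1+\sigma)$. Therefore $\rho\ln(1+m\rho)\le2\delta^2/C$. For large $C$, the total error of the steps is at most $\delta/2$.
\end{proof}

\subsection{The lower bound}

We need a standard Kashin-type matrix.

\begin{lemma}\label{lem:kashin}
For every $s\ge1$ there is $G\in\{-1,1\}^{64s\times s}$ with $\frac1{64s}\|Gw\|_1\ge\frac14\|w\|_2$ for all $w\in\reals^s$.
\end{lemma}

\begin{proof}
Choose $N=64s$ independent uniform rows $g_i$. For a unit vector $w$, the second and fourth moments give $\E|g_i\cdot w|\ge1/\sqrt3$. By symmetrization and the contraction principle~\cite[Chapter 4]{LT},
\[
\E\sup_{\|w\|_2=1}\Big(\E|g_1\cdot w|-\frac1N\sum_i|g_i\cdot w|\Big)\le2\,\E\Big\|\frac1N\sum_ig_i\Big\|_2\le2\sqrt{s/N}=\frac14 .
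\]
Since $1/\sqrt3-1/4>1/4$, some choice of rows works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
It suffices to give one instance for each of the two terms of $K$, and constraints may be repeated. Lemma~\ref{lem:birthday} handles the first term. For the second, we use only a variable $z$ of degree $d$. It has a special symbol $0$, and we write $z_0$ for the probability of that symbol.

Suppose first that $2\le m<256$. Use the two inequalities that express $1-z_0^d=2\delta$, and let $k\le d/(6\delta)$. At a $k$-uniform point, $1-z_0^d$ is either $0$ or at least $1-\exp(-d/k)>3\delta$. So $k>d/(6\delta)$ is needed. This suffices because $\ln(1+\delta\sqrt m)\le16\delta$.

Now let $m\ge256$, and put
\[
s=\Big\lfloor\min\Big(\frac m{256},\frac1{(32\delta)^2}\Big)\Big\rfloor,\qquad b=\Big\lfloor\log_2\frac m{128s}\Big\rfloor,\qquad\mu=\frac{8\delta}{b\sqrt s}.
\]
Then $s,b\ge1$ and $bs\mu\le1/4$. The nonzero symbols are the pairs in $[b]\times[s]$. Let $\pi_a$ be the probability that the first nonzero symbol among $d$ draws is $a$. Thus
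\[
\pi_a=z(a)\,(1+z_0+\dots+z_0^{d-1}),\qquad\sum_a\pi_a=1-z_0^d .
\]
Let $w_j=(\pi_{(j,1)}-\mu,\dots,\pi_{(j,s)}-\mu)$. With $G$ from Lemma~\ref{lem:kashin}, the constraints are
\[
1-z_0^d\le\frac14,\qquad\sum_{j=1}^b\sigma_j(Gw_j)_i\le0\quad\text{for all }\sigma\in\{-1,1\}^b,\ i\in[64s].
\]
These are $1+64s2^b\le m$ STM constraints of degree $d$, with entries in $\{-1,0,1\}$. They hold when $z_0^d=1-bs\mu$ and the remaining mass is spread equally, since then every $w_j$ is zero.

Let $z$ be a $k$-uniform $\delta$-approximate solution with $k\le d/(4\mu)$. The first constraint gives $z_0^d\ge1/2$. So each $\pi_a$ is either $0$ or at least $d/(2k)\ge2\mu$, and hence $\|w_j\|_2\ge\mu\sqrt s$ for every $j$. It follows that
\[
\max_{\sigma,i}\sum_j\sigma_j(Gw_j)_i=\max_i\sum_j|(Gw_j)_i|\ge\frac1{64s}\sum_j\|Gw_j\|_1\ge\frac{b\mu\sqrt s}4=2\delta,
\]
which is a contradiction. So $k>d/(4\mu)=db\sqrt s/(32\delta)$ is needed.

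If $s=\lfloor m/256\rfloor$, then $\sqrt s\gtrsim\sqrt m\ge\ln(1+\delta\sqrt m)/\delta$. Otherwise $\sqrt s\gtrsim1/\delta$ and $m\delta^2\ge1/4$, and then $b\ge\frac12\log_2(8m\delta^2)\ge\frac12\log_2(1+\delta\sqrt m)$. In both cases the bound is $\gtrsim d\ln(1+\delta\sqrt m)/\delta^2$.
\end{proof}

\subsection{Polynomials of bounded range}

We start with an interpolation estimate. It is a version of the one behind Zhandry's small-range distributions~\cite{Z12}, and we include a proof.

\begin{lemma}\label{lem:interp}
Let $k\ge28D^3$. Let $\phi$ be a real polynomial of degree at most $D$ with $|\phi(1/N)|\le1$ for $N=1,\dots,k$. Then $|\phi(1/k)-\phi(0)|\le56D^3/k$.
\end{lemma}

\begin{proof}
Put $L=4D^3$ and $N_i=\lfloor L/i^2\rfloor$ for $i\in[D]$. For $j\ne i$ we have $L|i^{-2}-j^{-2}|\ge L/(i^2D)$. So
\[
|N_i-N_j|\ge L|i^{-2}-j^{-2}|\,(1-i^2D/L),\qquad\text{where }i^2D/L\le1/4 .
\]
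On $[0,1/L]$, the $i$th Lagrange basis polynomial for the nodes $1/N_1,\dots,1/N_D$ is therefore at most
\[
\prod_{j\ne i}\frac{N_i}{|N_i-N_j|}\le\exp\Big(\frac{i^2}{2D}\Big)\prod_{j\ne i}\frac{j^2}{|j^2-i^2|}=2\exp\Big(\frac{i^2}{2D}\Big)\prod_{q=1}^i\Big(1-\frac i{D+q}\Big)\le2
\]
in absolute value. Interpolate $(\phi(x)-\phi(0))/x$ at these nodes. This gives
\[
|\phi(1/k)-\phi(0)|\le\frac{2(1+|\phi(0)|)}k\sum_iN_i\le\frac{14D^3(1+|\phi(0)|)}k .
\]
Since $k\ge28D^3$ and $|\phi(1/k)|\le1$, it follows that $|\phi(0)|\le3$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Let $f$ be one of the polynomials, viewed on $\Delta_l$. After subtracting a constant, its supremum norm satisfies $\|f\|\le1$. Write $f(z)=A(z,\dots,z)$ for a symmetric $D$-linear form $A$.

\emph{A bounded tensor.} Let $\mathcal B_Nf(z)$ be the expected value of $f$ at the empirical distribution of $N$ draws from $z$. Expand $A$, and group the $D$-tuples of draws by the partition $\Pi$ of $[D]$ that records which indices are equal. This gives
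\begin{equation}\label{eq:partition}
\mathcal B_Nf(z)=\sum_\Pi\frac{N(N-1)\cdots(N-|\Pi|+1)}{N^D}\,A_\Pi(z).
\end{equation}
Here $A_\Pi$ is a polynomial of degree at most $D$ that does not depend on $N$, and it equals $f$ for the finest partition. So \eqref{eq:partition} is a polynomial in $1/N$ with constant term $f(z)$.

Fix $N_0=112D^3$. By Lemma~\ref{lem:interp}, the operator $\mathcal B_{N_0}-I$ has norm at most $1/2$ on polynomials of degree at most $D$. Hence $f=\mathcal B_{N_0}g$ for some $g$ with $\|g\|\le2$. (Taylor~\cite{T26} uses this inversion with a dimension-dependent bound.) Thus $f$ has type $(N_0,2)$, with the symmetric tensor $B(Z)=g\big(\frac1{N_0}\sum_s\mathbf e_{Z_s}\big)$.

\emph{A better form of \eqref{eq:bias}.} Run the proof of Lemma~\ref{lem:halve} with this tensor and $k\ge N_0$. The $N_0$-linear form of $B$ and the symmetrization of $A\otimes\mathbf 1^{\otimes(N_0-D)}$ define the same polynomial on the simplex. By homogeneity and polarization they are equal. So $h(y)$ is the average of $A(\nu_{e_1}(y),\dots,\nu_{e_D}(y))$ over distinct pairs $e_1,\dots,e_D$.

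For $N\le k$, let $\phi(1/N)$ be the expected value of $f$ at the average of $\nu_e(y)$ over a uniformly random set of $N$ pairs. The expansion \eqref{eq:partition} applies again, where $A_\Pi$ is now the average of $A$ over the tuples of pairs with pattern $\Pi$. So $\phi$ is a polynomial of degree less than $D$, with $\phi(0)=h(y)$ and $\phi(1/k)=f(z^y)$. Lemma~\ref{lem:interp} gives $|h(y)-f(z^y)|\le56D^3/k$.

Since $h/2$ is $(N_0/k)$-spread, Lemma~\ref{lem:halve} holds with both $\Lambda$ and $d$ replaced by $O(D^3)$. The argument of Section~\ref{sec:together} now gives the upper bound, because $1/\delta\lesssim\ln(1+\delta\sqrt m)/\delta^2$.

\emph{The lower bound.} We imitate the quantum collision algorithm of~\cite{BHT}. Let $q=\lfloor D/2\rfloor\ge2$. For $0\le\vartheta\le\pi/2$, define
\[
\varphi(\sin^2\vartheta)=1-\Big(\frac{\sin q\vartheta}{q\sin\vartheta}\Big)^2=\frac2{q^2}\sum_{a,b=1}^q\sin^2((a-b)\vartheta).
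\]
This is a polynomial of degree $q-1$ that maps $[0,1]$ into itself, and $\varphi(0)=0$. It satisfies $\varphi(w)\gtrsim\min(1,q^2w)$. For $q\vartheta\le\pi/2$ this follows from the second expression. Otherwise $q\sin\vartheta\ge\sqrt2$, and it follows from the first.

Draw $q$ symbols from $z$. Output $1$ if two of them coincide, and otherwise output $\varphi(w)$, where $w$ is their total mass under $z$. The expected output $f(z)$ is a polynomial of degree at most $D$ with values in $[0,1]$. At the uniform distribution it is at most $\delta$ when $l$ is large. At a $k$-uniform point, distinct draws have $w\ge q/k$, so $f\gtrsim\min(1,q^3/k)$. The constraint $f\le\delta$ therefore requires $k\gtrsim D^3/\delta$ when $\delta$ is below a suitable constant.
\end{proof}

\section{Applications}

\subsection{Constrained approximate Nash equilibria}

\begin{corollary}
Consider a game with $n$ players, $l$ actions per player and payoffs in $[0,1]$. Let $F$ be a formula with $c\ge0$ multilinear STM constraints whose entries lie in $[-1,1]$, and let $\eps\le1$. If some Nash equilibrium satisfies $\exact(F)$, then some $k$-uniform $\eps$-Nash equilibrium satisfies $F$, with
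\[
k=O\big(\ln(1+\eps\sqrt{nl+c})/\eps^2\big).
\]
\end{corollary}

\begin{proof}
The gain of a player from switching to a given action has type $((1,\dots,1),1)$. Apply Theorem~\ref{thm:main}(i) to these $nl$ functions and to the constraints of $F$, with $\Lambda=0$.
\end{proof}

For $c=0$ this sharpens the bound $O(\ln(nl/\eps)/\eps^2)$ of~\cite{BBP}. For example, when $\eps=(nl)^{-1/2}$ it gives $k=O(1/\eps^2)$, with no logarithmic factor.

\subsection{Optimization problems}

\begin{corollary}
Let $f_0,\dots,f_m$ be polynomials of total degree at most $D$, each varying by at most $1$ on $\conv(c_1,\dots,c_l)$, and let $\eps\le1$. Suppose that the problem of maximizing $f_0$ over this hull, subject to $f_i\ge0$ for $i\ge1$, is feasible. By evaluating the polynomials at
\[
l^{\,O(D^3\ln(1+\eps\sqrt{m+1})/\eps^2)}
\]
points, one can find a point with $f_i\ge-\eps$ for $i\ge1$ and with $f_0$ at least the optimum minus $\eps$.
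\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:range} to an optimal point. Return the best $k$-uniform point that satisfies the relaxed constraints.
\end{proof}

\section{Discussion and Open Problems}

Theorem~\ref{thm:main} determines the worst-case value of $k$ for tensor constraints, up to an absolute constant that we have not tried to optimize. Its two terms have separate causes. The first comes from collisions between draws from the same variable. The second is the bound for linear constraints, multiplied by the degree.

Three questions remain. First, Theorem~\ref{thm:range} is tight when $m$ is fixed, and by Theorem~\ref{thm:main}(ii) it is also tight when $D$ is fixed. We do not know the answer for polynomials of bounded range when both grow. Second, our lower bounds choose the number of vertices $l$ freely, and smaller values of $k$ can suffice when $l$ is small. Third, they concern systems of constraints. They do not decide the question of~\cite{AB}, which asks whether unconstrained approximate equilibria exist on a grid whose size is independent of the number of players.

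\begin{thebibliography}{99}\small
\bibitem{A94} I. Alth\"ofer. On sparse approximations to randomized strategies and convex combinations. \emph{Linear Algebra Appl.} 199, 1994.
\bibitem{AB} I. Arieli and Y. Babichenko. Simple approximate equilibria in games with many players. \emph{EC}, 2017.
\bibitem{BBP} Y. Babichenko, S. Barman and R. Peretz. Empirical distribution of equilibrium play and its testing application. \emph{Math. Oper. Res.} 42(1), 2017.
\bibitem{B10} N. Bansal. Constructive algorithms for discrepancy minimization. \emph{FOCS}, 2010.
\bibitem{B19} N. Bansal. On a generalization of iterated and randomized rounding. \emph{STOC}, 2019.
\bibitem{BG} N. Bansal and S. Garg. Algorithmic discrepancy beyond partial coloring. \emph{STOC}, 2017.
\bibitem{BCCF} M. Bernasconi, M. Castiglioni, A. Celli and G. Farina. A unifying framework for quasi-polynomial optimization of fixed-degree polynomials. arXiv:2607.25693, 2026.
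\bibitem{BHT} G. Brassard, P. H{\o}yer and A. Tapp. Quantum cryptanalysis of hash and claw-free functions. \emph{LATIN}, 1998.
\bibitem{CLM} M. B. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng and A. Sidford. Uniform sampling for matrix approximation. \emph{ITCS}, 2015. arXiv:1408.5099.
\bibitem{DNTT} D. Dadush, A. Nikolov, K. Talwar and N. Tomczak-Jaegermann. Balancing vectors in any norm. \emph{FOCS}, 2018.
\bibitem{DFMS} A. Deligkas, J. Fearnley, T. Melissourgos and P. G. Spirakis. Approximating the existential theory of the reals. \emph{J. Comput. Syst. Sci.} 125, 2022. Statements are quoted from arXiv:1810.01393.
\bibitem{F92} H. Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20(4), 1992.
\bibitem{GLSS} D. Gavinsky, S. Lovett, M. Saks and S. Srinivasan. A tail bound for read-$k$ families of functions. \emph{Random Struct. Algorithms} 47(1), 2015.
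\bibitem{H63} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 1963.
\bibitem{KLP} E. de Klerk, M. Laurent and P. A. Parrilo. A PTAS for the minimization of polynomials of fixed degree over the simplex. \emph{Theor. Comput. Sci.} 361, 2006.
\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{LMM} R. J. Lipton, E. Markakis and A. Mehta. Playing large games using simple strategies. \emph{EC}, 2003.
\bibitem{LSV} L. Lov\'asz, J. Spencer and K. Vesztergombi. Discrepancy of set-systems and matrices. \emph{European J. Combin.} 7, 1986.
\bibitem{LM} S. Lovett and R. Meka. Constructive discrepancy minimization by walking on the edges. \emph{FOCS}, 2012.
\bibitem{RR} V. Reis and T. Rothvoss. Approximate Carath\'eodory bounds via discrepancy theory. arXiv:2207.03614, 2022.
\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}. Springer, third edition, 1999.
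\bibitem{S85} J. Spencer. Six standard deviations suffice. \emph{Trans. Amer. Math. Soc.} 289, 1985.
\bibitem{T26} J. Taylor. Dice enterprises and polynomial approximation: uniform query tails. arXiv:2610.38964, 2026.
\bibitem{Z12} M. Zhandry. How to construct quantum random functions. \emph{FOCS}, 2012.
\end{thebibliography}

\end{document}
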